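\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\npmatrix}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\newcommand{\trans}{^\top}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mlt}{mult}

\begin{document}

\title[Plane rotations and joins of graphs]
{Plane rotations and joins of graphs\\ with two distinct eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levene, Oblak and \v Smigoc found three obstructions to a join $G\vee H$
being the pattern of an orthogonal symmetric matrix. When $G$ and $H$ are
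unions of complete graphs, they showed that the minimum number of distinct
eigenvalues of $G\vee H$ is three if an obstruction is present, and two
otherwise. We give a short, self-contained proof of their theorem. All three
obstructions come from one rank argument, and the required matrices come
from explicit direct sums by plane rotations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and related work}
Where the zero entries of an orthogonal matrix can lie is a long-standing
question of combinatorial matrix theory. For symmetric matrices it is part of
the Inverse Eigenvalue Problem for Graphs, which asks how the pattern of a
matrix restricts its spectrum.

Given a graph $G$, let $S(G)$ consist of the real symmetric matrices indexed
by its vertices whose nonzero off-diagonal entries are exactly those
corresponding to edges. The least number of distinct eigenvalues of a member
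of $S(G)$ is denoted by $q(G)$. If $G$ has an edge, as every join does, then
$S(G)$ contains no scalar matrix, so $q(G)\ge2$. Since we may scale and shift
any two eigenvalues to $\pm1$, equality holds precisely when $S(G)$ contains
an orthogonal matrix.

Leal-Duarte and Johnson~\cite{LJ} studied $q$ for trees. Ahmadi et
al.~\cite{AAC} determined it for complete bipartite graphs and showed that
the join of a connected graph with itself has $q=2$. Monfared and
Shader~\cite{MS} extended the latter result to two connected graphs of equal
order. After work of Adm et al.~\cite{AFM} on the disconnected case, Levene,
Oblak and \v Smigoc~\cite{LOS} determined $q(G\vee H)$ for all unions of
complete graphs $G$ and $H$. Their later papers~\cite{LOS21,LOS25} apply the
framework of~\cite{LOS} to other graphs, and we know of no other proof of
this result.

\subsection{Overview}
Our purpose is to give an elementary proof of the following theorem, in which
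$\iota(G)$ is the number of isolated vertices of $G$.

\begin{theorem}[{\cite[Theorem~1.1]{LOS}}]\label{thm:main}
Suppose that the graphs $G$ and $H$ have $k$ and $\ell$ connected components,
respectively, with $k\le\ell$. Each of the following implies that
$q(G\vee H)\ne2$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $|G|<\ell$;
\item\label{b} $\iota(G)>0$ and $|G|+\iota(G)<k+\ell$;
\item\label{c} $\iota(G)=0$, $\iota(H)>0$, $k<\ell<2k$, $|H|<2k$ and
$|G|<k+\ell$.
\end{enumerate}
When every component of $G$ and of $H$ is complete, $q(G\vee H)$ equals $3$
if any of these conditions holds, and equals $2$ if they all fail.
\end{theorem}

The proof in~\cite{LOS} translates the problem into one about
\emph{compatible multiplicity matrices}. The passage back to orthogonal
matrices uses the irreducibility of products of special orthogonal groups as
algebraic varieties, and the solution of the inverse eigenvalue problem for
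complete graphs. Compatibility is then decided in four cases, with the help
of results on vertex duplication and on integer matrices with given row and
column sums.

Here we need nothing beyond the spectral theorem. We work with two
conditions,
\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{I} $k+\ell\le |G|+\iota(G)$;
\item\label{II} $\iota(G)=0$, $\ell\le|G|$ and $2k\le|H|$.
\end{enumerate}
In Section~\ref{sec:necessary} we show that an orthogonal matrix in
$S(G\vee H)$ forces \ref{I} if some block row of its off-diagonal corner has
rank one, and forces \ref{II} otherwise. In Section~\ref{sec:complete} we
show that either condition is sufficient when the components are complete.
The point is that one nonzero entry between each component of $G$ and each
component of $H$ is enough, because plane rotations supply the others.

Several ingredients have earlier sources. The orthogonality argument giving
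$\ell\le|G|$ is that of \cite[Theorem~4.4]{AAC}; see also
\cite[Lemma~1.3]{BFF}. The identities~\eqref{eq:square} and the shape of the
direct sum~\eqref{eq:X} appear in~\cite{LOS}. Our colourings encode
multiplicity matrices of the kind constructed there, and our rank argument
replaces the count made there for a column with one nonzero interior entry.
Plane rotations were applied to complete graphs by Barrett et
al.~\cite{BLM}, and the effect of one small rotation is described by
Laikhuram and Lin \cite[Lemma~2.1]{LL}. The simplification comes from using
such rotations in an extremal argument on all blocks at once, and from
reading \ref{I} and \ref{II} directly off the matrix.

\subsection{Notation}
Graphs are finite and simple, with at least one vertex, and $|G|$ is the
number of vertices of $G$. The join $G\vee H$ arises from the disjoint union
of $G$ and $H$ by making each vertex of $G$ adjacent to each vertex of $H$.
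Throughout, $G$ has connected components $G_1,\dots,G_k$ and $H$ has
connected components $H_1,\dots,H_\ell$, where $k\le\ell$. By a
\emph{component} we mean any of these $k+\ell$ graphs, and we call it
\emph{nontrivial} if it has at least two vertices. Thus $G$ has $k-\iota(G)$
nontrivial components.

All matrices are real. We write $X[F,F']$ for the submatrix of $X$ with rows
indexed by the vertices of $F$ and columns by those of $F'$, and set
$X[F]:=X[F,F]$. A matrix is \emph{nowhere-zero} if all its entries are
nonzero, and \emph{scalar} if it is a multiple of the identity. The
$m\times n$ matrix of ones is $J_{m,n}$, and $\mlt(\lambda,A)$ is the
multiplicity of $\lambda$ as an eigenvalue of $A$.

\section{A necessary condition}\label{sec:necessary}

In this section the components are arbitrary connected graphs.

\begin{proposition}\label{prop:necessary}
If $q(G\vee H)=2$, then \ref{I} or \ref{II} holds.
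\end{proposition}

\begin{proof}
Take an orthogonal matrix
\[
X=\npmatrix{A&B\\B\trans&-C}\in S(G\vee H).
\]
Here $B$ is nowhere-zero, $A=\bigoplus_i A_i$ with $A_i\in S(G_i)$, and
$C=\bigoplus_j C_j$ with $C_j\in S(H_j)$. From $X^2=I$ we get
\begin{equation}\label{eq:square}
BB\trans=I-A^2,\qquad B\trans B=I-C^2,\qquad AB=BC.
\end{equation}
By the first two identities, rows of $B$ belonging to different components
are orthogonal, and the same is true of columns. Writing $B_i:=X[G_i,H]$, we
deduce that
\begin{equation}\label{eq:rank}
\ell\le\rank B\le|G|
\quad\text{and}\quad
\sum_{i=1}^k\rank B_i=\rank B\le|H|.
\end{equation}
If every $B_i$ has rank at least two, then every $G_i$ is nontrivial,
and~\eqref{eq:rank} gives~\ref{II}.

Otherwise $B_i=\xx\yy\trans$ for some $i$, where $\xx$ is a unit vector and
$\yy$ is nowhere-zero. Multiplying $A_iB_i=B_iC$ on the left by $\xx\trans$
gives $C\yy=\lambda\yy$, where $\lambda:=\xx\trans A_i\xx$. Write
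$\yy=\yy_1+\dots+\yy_\ell$ with $\yy_j$ supported on $H_j$. As $C$ is block
diagonal, $C\yy_j=\lambda\yy_j$, and so
\[
A(B\yy_j)=BC\yy_j=\lambda B\yy_j.
\]
The $\ell$ vectors $B\yy_j$ are nonzero, since
$B_i\yy_j=\|\yy_j\|^2\xx\ne0$. They are pairwise orthogonal, being
combinations of columns of $B$ from different components. Hence
$\mlt(\lambda,A)\ge\ell$. But if $G_h$ is nontrivial, then $A_h$ is not
scalar, so $\mlt(\lambda,A_h)\le|G_h|-1$. Therefore
$\ell\le\mlt(\lambda,A)\le|G|-(k-\iota(G))$, which is~\ref{I}.
\end{proof}

\section{Joins of unions of complete graphs}\label{sec:complete}

\subsection{Plane rotations}
When the components are complete, it is enough to get the pattern right at
the level of blocks.

\begin{lemma}\label{lem:rotation}
Suppose that all components are complete. Let $X$ be a symmetric matrix
indexed by the vertices of $G\vee H$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
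\item\label{r1} $X[G]$ and $X[H]$ are diagonal;
\item\label{r2} $X[G_i,H_j]$ has a nonzero entry, for all $i$ and $j$;
\item\label{r3} $X[F]$ is not scalar, for each nontrivial component $F$.
\end{enumerate}
Then $X$ is orthogonally similar to a matrix in $S(G\vee H)$.
\end{lemma}

\begin{proof}
Consider the matrices $UXU\trans$, where $U=\bigoplus_F U_F$ has one
orthogonal block for each component $F$. Among them, choose $Y=(y_{uv})$ with
the most nonzero entries. Since $Y[F,F']=U_FX[F,F']U_{F'}\trans$, the
matrices $X$ and $Y$ have the same zero blocks and the same scalar diagonal
blocks.

Let $u\ne v$ be vertices of the same component. Let $R$ act as
$\left(\begin{smallmatrix}c&s\\-s&c\end{smallmatrix}\right)$ on the
coordinates $u,v$ and fix the others, where $c=\cos\theta$ and
$s=\sin\theta$. Then $Y':=RYR\trans$ is one of the matrices considered, and
\begin{align*}
y'_{uw}&=c\,y_{uw}+s\,y_{vw}\qquad(w\ne u,v),\\
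y'_{uv}&=(c^2-s^2)\,y_{uv}+cs\,(y_{vv}-y_{uu}).
\end{align*}
For small $\theta>0$, the nonzero entries of $Y$ remain nonzero in $Y'$. By
maximality, the zero entries remain zero. Thus
\begin{align}
y_{uw}=0&\implies y_{vw}=0\qquad(w\ne u,v),\label{eq:spread}\\
y_{uv}=0&\implies y_{uu}=y_{vv}.\label{eq:equal}
\end{align}

By~\eqref{eq:spread} and the symmetry of $Y$, we may move either index of an
off-diagonal zero within its component, keeping the two indices distinct, and
obtain another zero. So for $F\ne F'$ the block $Y[F,F']$ is either zero or
nowhere-zero. Likewise, if $Y[F]$ had an off-diagonal zero, it would be
diagonal, and hence scalar by~\eqref{eq:equal}, contrary to~\ref{r3}.
Together with \ref{r1} and \ref{r2}, this shows that $Y\in S(G\vee H)$.
\end{proof}

\begin{corollary}\label{cor:three}
If all components are complete, then $q(G\vee H)\le3$.
\end{corollary}

\begin{proof}
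List one vertex from each $G_i$, then one from each $H_j$, and then the
remaining vertices. In this order, let
\[
X:=\frac1{\sqrt{k\ell}}\npmatrix{0&J_{k,\ell}\\J_{\ell,k}&0}\oplus I.
\]
Then $X^3=X$, so the eigenvalues of $X$ lie in $\{-1,0,1\}$. Each nontrivial
component carries both diagonal entries $0$ and $1$, so
Lemma~\ref{lem:rotation} applies.
\end{proof}

\subsection{Colourings}
To reach two eigenvalues we use another direct sum, whose summands are
located by colouring the vertices.

\begin{lemma}\label{lem:colour}
Suppose that all components are complete, and that each vertex is coloured
red, blue or white in such a way that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{c1} $G$ and $H$ have the same number $r$ of red vertices, and the
same number $b$ of blue vertices;
\item\label{c2} for all $i$ and $j$, some colour other than white occurs in
both $G_i$ and $H_j$;
\item\label{c3} no nontrivial component is monochromatic.
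\end{enumerate}
Then $q(G\vee H)=2$.
\end{lemma}

\begin{proof}
For each $p\ge1$ there is a nowhere-zero orthogonal symmetric matrix $Z_p$ of
order $p$. As in~\cite{AAC}, take $Z_p:=I_p-\frac2pJ_{p,p}$ for $p\ne2$, and
take
$Z_2:=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.
List the red, then the blue, then the white vertices, putting $G$ before $H$
within each colour. Omitting any empty summands, define
\begin{equation}\label{eq:X}
X:=\npmatrix{0&Z_r\\Z_r&0}\oplus
\frac15\npmatrix{3I_b&4Z_b\\4Z_b&-3I_b}\oplus I.
\end{equation}
Then $X^2=I$, and condition \ref{r1} of Lemma~\ref{lem:rotation} holds.
Condition \ref{r2} follows from~\ref{c2}. Condition \ref{r3} follows
from~\ref{c3}, since vertices of different colours have different diagonal
entries. Hence $S(G\vee H)$ contains an orthogonal matrix.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If all components are complete and \ref{I} or \ref{II} holds, then
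$q(G\vee H)=2$.
\end{proposition}

\begin{proof}
In each case we find a colouring as in Lemma~\ref{lem:colour}. Vertices not
made red or blue are white.

Suppose \ref{I} holds. Set aside one white vertex in each nontrivial
component of $G$. The other vertices of $G$ meet every $G_i$, and there are
$|G|-k+\iota(G)\ge\ell$ of them. Since $\ell\ge k$, we can colour exactly
$\ell$ of them red, with at least one in each $G_i$. Colour one vertex of
each $H_j$ red. Then \ref{c1}--\ref{c3} hold, with $r=\ell$ and $b=0$.

Suppose \ref{II} holds, so that $d:=\max\{\ell,2k\}\le\min\{|G|,|H|\}$.
Select $d$ vertices of $G$, at least two in each $G_i$, and $d$ vertices of
$H$, at least one in each $H_j$. In every component with two or more selected
vertices, colour one of them red and another blue. There are $k$ such
components in $G$, and at most $d-\ell\le k$ in $H$. As $k\le d-k$, we can
colour the remaining selected vertices so that each of $G$ and $H$ has $k$
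red and $d-k$ blue vertices, giving~\ref{c1}. Every $G_i$ contains both red
and blue, and every $H_j$ contains at least one of these colours,
giving~\ref{c2}. Finally, a nontrivial component contains either a red and a
blue vertex, or one selected vertex and a white vertex, giving~\ref{c3}.
\end{proof}

\subsection{Complete result}
It remains to compare the two lists of conditions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of \ref{a}, \ref{b} and \ref{c} contradicts both \ref{I} and \ref{II};
to see that \ref{a} contradicts \ref{I}, use $\iota(G)\le k$. So each implies
$q(G\vee H)\ne2$, by Proposition~\ref{prop:necessary}. If the components are
complete, Corollary~\ref{cor:three} then gives $q(G\vee H)=3$.

Now suppose that \ref{a}, \ref{b} and \ref{c} all fail. By
Proposition~\ref{prop:sufficient}, it suffices to show that \ref{I} or
\ref{II} holds. Assume that neither does. The failure of \ref{I} and \ref{b}
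gives $\iota(G)=0$ and $2k\le|G|<k+\ell$, so $k<\ell$. The failure of
\ref{II} and \ref{a} then gives $|H|<2k$. Hence $\ell\le|H|<2k<2\ell$, and in
particular $H$ has an isolated vertex. Thus \ref{c} holds, a contradiction.
\end{proof}

\subsection{Multiplicities}
The same arguments recover the multiplicities of the two eigenvalues, which
were also determined in \cite[Section~4]{LOS}.

\begin{corollary}\label{cor:mult}
Suppose that all components are complete and $q(G\vee H)=2$. Let
$n:=|G|+|H|$. Put $\mu:=\ell$ if \ref{I} holds, and $\mu:=\max\{\ell,2k\}$
otherwise. An integer $t$ equals $\mlt(1,X)$ for some orthogonal
$X\in S(G\vee H)$ if and only if $\mu\le t\le n-\mu$.
\end{corollary}

\begin{proof}
For such an $X$, the proof of Proposition~\ref{prop:necessary} shows that
$B=X[G,H]$ has rank at least $\mu$. As $B$ is a submatrix of both $X+I$ and
$X-I$, whose ranks are $t$ and $n-t$, the inequalities follow.

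Conversely, Proposition~\ref{prop:sufficient} provides a colouring with
$r+b=\mu$. The red and blue summands of~\eqref{eq:X} have trace zero, so
together they contribute each of the eigenvalues $\pm1$ exactly $\mu$ times.
The proof of Lemma~\ref{lem:colour} is unchanged if the last summand is
replaced by any diagonal matrix of order $n-2\mu$ with diagonal entries
$\pm1$. This gives every $t$ in the stated range.
\end{proof}

\subsection{An example}
The following family from~\cite{LOS} shows that both conditions are needed.

\begin{example}
Let $G$ consist of two disjoint edges, and let $H$ consist of $\ell\ge2$
isolated vertices. Condition \ref{I} holds only for $\ell=2$. In that case
each edge of $G$ has a red end and a white end, and $H$ is red. Condition
\ref{II} holds only for $\ell=4$. In that case each edge has a red end and a
blue end, and $H$ has two vertices of each of these colours. So
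$q(G\vee H)=2$ for $\ell\in\{2,4\}$, while $q(G\vee H)=3$ for $\ell=3$ and
for $\ell\ge5$.
\end{example}

\end{document}
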